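\documentclass[12pt]{article}

\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks[4]

\begin{document}

\begin{center}
\Large\bf Reflection positivity of the $\Phi^3_4$ and $\Phi^3_6$\\
two-point functions follows from an\\ integration by parts
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{abstract}
\noindent
We give a short proof of the theorem of Grosse, Sako and Wulkenhaar
that the matricial $\Phi^3_D$ model with real coupling constant has a
reflection positive Schwinger 2-point function in $D=4$ and $D=6$. One
integration by parts and the arcsine integral produce the
K\"all\'en-Lehmann measure as a sum of non-negative terms. The argument
uses real variables only, treats both dimensions together and holds up
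to and including the critical coupling. We also recover the support of
the measure, its closed form and the critical couplings.
\end{abstract}

\section{Introduction}

The cubic matrix model in an external field was introduced by
Kontsevich \cite{Kon} to compute intersection numbers on moduli spaces
of curves. Its planar limit obeys a non-linear integral equation whose
solution is due to Makeenko and Semenoff \cite{MS}. Grosse and
Steinacker \cite{GS} used the model to renormalise the $\phi^3$
interaction on Moyal space of dimension $D\in\{2,4,6\}$.

Working with the quartic interaction, Grosse and Wulkenhaar \cite{GW}
found that the limit of infinite Moyal deformation yields Euclidean
invariant Schwinger functions on ordinary space. They also showed that
reflection positivity \cite{OS} of the 2-point function is equivalent
to the Stieltjes property of the diagonal matrix 2-point function.
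Together with Sako they then solved the planar cubic model. Reflection
positivity fails for $D=2$ \cite{GSW2}, whereas for $D=4$ and $D=6$
they obtained the following result. Throughout, the renormalised mass
$\mu$ is the unit of mass, so that $t$ stands for $M^2/\mu^2$.

\begin{thm}[{\cite[Thms.~1.1, 6.1, 6.2]{GSW}}]
\label{thm:main}
Let $D\in\{4,6\}$ and let the coupling constant $\lambda$ be real with
$0<|\lambda|\leq\lambda_c$, where $\lambda_c$ is given in
\eqref{lambdac}. Then the Schwinger 2-point function $S_2$ of the
$\Phi^3_D$ model is reflection positive. At positive times it is the
Laplace-Fourier transform of the Wightman 2-point function
\begin{align}
\hat W_2(p_0,\vec p\,)=\frac{\theta(p_0)}{(2\pi)^{D-1}}
\int_0^\infty dt\;\varrho(t)\,\delta(p_0^2-\vec p^{\;2}-t).
\label{Wightman}
\end{align}
The K\"all\'en-Lehmann density $\varrho\geq0$ is given by
\eqref{density}, with the closed form \eqref{closed} near $t=1$. Its
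support consists of an isolated mass shell $[1-a,1+a]$, where $0<a<1$,
and a scattering part $[2,\infty)$.
\end{thm}

The bound on $\lambda$ is that of \cite[Thms.~6.1, 6.2]{GSW}. It
excludes only those real couplings for which the normalised real
solution does not exist. The case $\lambda=0$ is the free field.

The proof in \cite{GSW} evaluates the Makeenko-Semenoff integral in
each dimension, using computer algebra, continues the resulting roots
and logarithms to the negative axis, and computes their jump in three
regions. On the mass shell this jump contains transcendental terms of
both signs. Its positivity is examined at the edge and at the centre of
the shell and is illustrated by plots. The theorem is taken up again in
\cite{GWrev,Hock}; we know of no other proof.

Here we integrate by parts instead of evaluating. This brings the
2-point function into the form
\[
\frac{A}{w}+\int_1^\infty\frac{r'(s)\,ds}{u\,(w+u)},\qquad
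w=\sqrt{(1+|p|^2)^2-a^2},\quad u=\sqrt{s^2-a^2},
\]
where $r$ is the density of eigenvalues of the external matrix.
Positivity then rests on three facts. The density $r$ increases. The
constant $A$ is a positive multiple of the slope of the normalisation
equation at its largest root, and so cannot be negative. Finally, $1/w$
and $1/(w+u)$ are elementary Stieltjes functions of $|p|^2$. This
argument occupies secs.~\ref{sec:solution} and \ref{sec:positivity}. In
sec.~\ref{sec:closed} we compute $\lambda_c$ and match the result with
the formulae of \cite{GSW}.

From \cite{GSW} we take only the definition of the model. Some further
ingredients are known, and we prove them again. The verification of the
Makeenko-Semenoff ansatz by symmetrisation follows \cite{GSW2}, and its
normalisation follows \cite{GSW}. The variable $w$, and a normalisation
equation common to all $D$, are used by Grosse, Hock and Wulkenhaar
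\cite{GHW}. The constant $A$ is the moment called $\rho_0$ in
\cite{GSW2}, where its vanishing at the critical coupling is noted. The
step from a Stieltjes function to a Wightman function is the classical
one \cite{KL,GW}.

\section{The setup}

We write
\begin{align}
k=\frac D2-1\in\{1,2\},\qquad
r(s)=g\,\frac{(s-1)^k}{s},\qquad
g=\begin{cases}\lambda^2&\text{for }D=4,\\
\lambda^2/4&\text{for }D=6.\end{cases}
\label{r}
\end{align}
The properties of $r$ responsible for positivity are
\begin{align}
r(1)=0,\qquad r'(s)=g\,\frac{(s^2-1)^{k-1}}{s^2}>0\quad\text{for }s>1.
\label{monotone}
\end{align}

For real $\lambda$ the matrix integral diverges, and in
\cite[secs.~2, 3]{GSW} the model is \emph{defined} by its
Schwinger-Dyson equations. In the scaling limit, with cut-off $\Xi>1$,
the equation for the shifted 1-point function $W$ is
\begin{align}
\big(W(X)+\lambda\nu\big)^2
+\int_1^\Xi dT\;r(\sqrt T)\,\frac{W(X)-W(T)}{X-T}
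=\frac XZ+\text{const}.
\label{SD}
\end{align}
The counterterms $\nu$, $Z$ and the constant are subject to the
normalisation
\begin{align}
W(X)=\sqrt X+\mathcal O\big((X-1)^{k+1}\big),\qquad
Z=1\ \text{ if }D=4.
\label{norm}
\end{align}
The matrix 2-point function is $2\frac{W(X)-W(T)}{X-T}$, and its
diagonal gives the Schwinger 2-point function of the scaling limit
(\cite{GW}, \cite[sec.~6]{GSW}):
\begin{align}
S_2(\xi)=\int_{\mathbb R^D}\frac{dp}{(2\pi)^D}\,
e^{\mathrm i\langle p,\xi\rangle}\,G(1+|p|^2),\qquad
G(z)=\lim_{\Xi\to\infty}2W'(z^2).
\label{S2}
\end{align}
As in \cite{GSW}, $W$ means the solution of Makeenko-Semenoff type on
the branch which starts from the free solution $\sqrt X$ at
$\lambda=0$. It is constructed in the next section.

For orientation we recall the formal origin of \eqref{SD}; no proof
below depends on it. The field $\Phi$ is a Hermitean matrix with
indices $i\in\mathbb N^{D/2}$, $|i|\leq\mathcal N$. Let $\mathsf X$ be
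diagonal with entries $X_i=(1+2|i|V^{-2/D})^2$, where $V$ measures the
Moyal deformation. In terms of
$Y=2\lambda\Phi+\sqrt{\mathsf X}+\lambda\nu$ the renormalised action is
$\frac{V}{8\lambda^2}\mathrm{tr}\big(\frac Z3Y^3-(\mathsf X+C)Y\big)$.
Translations and unitary rotations of $Y$ give
\[
Z\langle Y^2\rangle=\mathsf X+C,\qquad
\langle Y_{ij}Y_{ji}\rangle=\frac{8\lambda^2}{V}\,
\frac{\langle Y_{ii}\rangle-\langle Y_{jj}\rangle}{X_i-X_j}.
\]
Put $\langle Y_{ii}\rangle=W(X_i)+\lambda\nu$ and let
$\mathcal N,V\to\infty$ with $\max_iX_i=\Xi$ fixed. Then
$\langle Y_{ii}^2\rangle$ factorises, $\frac{8\lambda^2}{V}\sum_j$
becomes $\int_1^\Xi dT\,r(\sqrt T)$, and \eqref{SD} results.

\section{Solution of the Schwinger-Dyson equation}
\label{sec:solution}

\subsection{Finite cut-off}

For a parameter $b>0$, which is $\sqrt{1+c}=1/\sigma$ in the notation
of \cite{GSW}, let
\begin{align}
z=\sqrt X,\quad s=\sqrt T,\qquad
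w=\sqrt{z^2-1+b^2},\quad u=\sqrt{s^2-1+b^2}.
\label{variables}
\end{align}
Thus $dT=2u\,du$ and $X-T=w^2-u^2$. Let $dm(u)$ be the measure
$r(s)\,du$ on the range $1\leq s\leq\sqrt\Xi$. The Makeenko-Semenoff
ansatz is
\begin{align}
W(X)+\lambda\nu=\frac{w}{\sqrt Z}+h(w),\qquad
h(w)=\int\frac{dm(u)}{w+u}.
\label{ansatz}
\end{align}
It turns the integral in \eqref{SD} into
\[
\int\frac{2u\,dm(u)}{w+u}
\Big(\frac1{\sqrt Z}-\int\frac{dm(u')}{(w+u')(u+u')}\Big)
=\frac{2}{\sqrt Z}\Big(\int dm-w\,h(w)\Big)-h(w)^2,
\]
because $\frac{2u}{u+u'}$ averages to $1$ under $u\leftrightarrow u'$.
Adding the square of \eqref{ansatz} leaves $w^2/Z+\text{const}$. Hence
\eqref{ansatz} solves \eqref{SD}.

By \eqref{norm}, the $w$-derivatives of $W$ at $w=b$ must agree up to
order $k$ with those of $\sqrt X=\sqrt{w^2+1-b^2}$. In orders $0,1,2$
the latter are $1$, $b$ and $1-b^2$. Order $0$ fixes $\nu$. Order $1$
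reads $Z^{-1/2}=b+\int dm(u)\,(b+u)^{-2}$. For $D=4$ this is an
equation for $b$. For $D=6$ it fixes $Z$, and order $2$ supplies the
equation $2\int dm(u)\,(b+u)^{-3}=1-b^2$. Since $2wW'(X)=dW/dw$, we
have in both dimensions
\begin{align}
f_\Xi(b)&:=b^k+k\int\frac{dm(u)}{(b+u)^{k+1}}=1,
\label{fXi}
\\
2w\,W'(X)&=b+\int dm(u)\Big(\frac1{(b+u)^2}-\frac1{(w+u)^2}\Big).
\label{GXi}
\end{align}

\subsection{Removal of the cut-off and integration by parts}

With respect to $ds$, both integrands in \eqref{fXi} and \eqref{GXi}
are $\mathcal O(s^{-2})$, locally uniformly in $b>0$ and $z\geq1$. The
integrals therefore converge locally uniformly as $\Xi\to\infty$. We
integrate their limits by parts. The boundary terms vanish at $s=1$
because $r(1)=0$, and they are $\mathcal O(s^{-1})$ at infinity. Thus
\eqref{fXi} becomes
\begin{align}
f(b):=b^k+\int_1^\infty\frac{r'(s)\,ds}{(b+u)^k}=1.
\label{f}
\end{align}

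\emph{Suppose that \eqref{f} has a positive root, and let $b$ be the
largest one.} Proposition~\ref{prop:range} will show that a root exists
exactly for $|\lambda|\leq\lambda_c$, and that the largest root is the
branch starting from the free theory. Since $f>1$ on $[1,\infty)$, we
have $f>1$ on all of $(b,\infty)$. Consequently
\begin{align}
0<b<1,\qquad f'(b)\geq0.
\label{slope}
\end{align}

Because $f_\Xi(b)\leq f(b)=1$ and $f_\Xi>1$ on $[1,\infty)$, the
largest root $b_\Xi$ of \eqref{fXi} lies in $[b,1)$. Each limit point
of $b_\Xi$ solves \eqref{f}, so $b_\Xi\to b$. The limit of \eqref{GXi},
integrated by parts, is therefore
\begin{align}
w\,G(z)=b+\int_1^\infty ds\;r'(s)\Big(\frac1{b+u}-\frac1{w+u}\Big).
\label{wG}
\end{align}
This leads to the central formula:

\begin{prop}
\label{prop:mixture}
For $z\geq1$,
\begin{align}
G(z)=\frac Aw+\int_1^\infty\frac{r'(s)\,ds}{u\,(w+u)},\qquad
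A=\frac{b^k}{k}\,f'(b)\geq0.
\label{mixture}
\end{align}
\end{prop}

\begin{proof}
The bracket in \eqref{wG} equals $\frac{w}{u(w+u)}-\frac{b}{u(b+u)}$.
This gives the formula for $G$ with
\[
\frac Ab=1-\int_1^\infty\frac{r'(s)\,ds}{u\,(b+u)}.
\]
On the other hand, $\partial_b(b+u)=(b+u)/u$ at fixed $s$, so that
\[
\frac{f'(b)}{k}=b^{k-1}-\int_1^\infty\frac{r'(s)\,ds}{u\,(b+u)^k}.
\]
For $k=1$ the two right-hand sides agree. For $k=2$ multiply the second
one by $b$ and insert $b^2=1-\int_1^\infty r'(s)(b+u)^{-2}ds$ from
\eqref{f}; the result is the first one. The sign of $A$ follows from
\eqref{slope}.
\end{proof}

\section{From the solution to the Wightman function}
\label{sec:positivity}

\subsection{The Stieltjes measure for $D=4$ and $D=6$}

Let $a=\sqrt{1-b^2}\in(0,1)$, so that $w=\sqrt{z^2-a^2}$ and
$u=\sqrt{s^2-a^2}$. For $|y|<a$ we abbreviate $q=\sqrt{a^2-y^2}$.

\begin{thm}
\label{thm:Stieltjes}
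One has
$\displaystyle G(1+|p|^2)=\int_0^\infty\frac{\varrho(t)\,dt}{t+|p|^2}$
with
\begin{align}
\varrho(1+y)=
\begin{cases}
\displaystyle\frac{A}{\pi q}
+\frac q\pi\int_1^\infty\frac{r'(s)\,ds}{u\,(s^2-y^2)}
&\text{for }|y|<a,\\[2.5ex]
\displaystyle\frac{r'(y)}{y}=g\,\frac{(y^2-1)^{k-1}}{y^3}
&\text{for }y>1,\\[1.5ex]
0&\text{otherwise}.
\end{cases}
\label{density}
\end{align}
This density is non-negative, with support $[1-a,1+a]\cup[2,\infty)$.
\end{thm}

\begin{proof}
Start from the arcsine integral
$\frac1\pi\int_0^\pi\frac{d\phi}{z-a\cos\phi}=\frac1w$, that is,
\begin{align}
\frac1w=\int_{-a}^a\frac{dy}{\pi q}\,\frac1{z+y}
=\int_{-a}^a\frac{dy}{\pi q}\,\frac{z}{z^2-y^2}.
\label{arcsine}
\end{align}
The second equality holds because $\frac{z}{z^2-y^2}$ is the even part
of $\frac1{z+y}$ in $y$. The same formula is true with $(s,u)$ in place
of $(z,w)$. Now integrate the partial fraction decomposition
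\[
\frac{q^2}{(s^2-y^2)(z^2-y^2)}
=\frac1{z^2-s^2}\Big(\frac{w^2}{z^2-y^2}-\frac{u^2}{s^2-y^2}\Big)
\]
against $\frac{z\,dy}{\pi q}$. By \eqref{arcsine} the right-hand side
gives $\frac{w-zu/s}{z^2-s^2}=\frac1{w+u}-\frac{u}{s(z+s)}$. Hence
\begin{align}
\frac1{w+u}=\frac us\,\frac1{z+s}
+\int_{-a}^a\frac{q\,dy}{\pi(s^2-y^2)}\,\frac1{z+y},
\label{impurity}
\end{align}
which extends to $z=s$ by continuity.\footnote{This identity is
classical. It is the spectral decomposition of a nearest-neighbour
chain with one impurity of strength $u$, which has a band $[-a,a]$ and
a bound state at $s$; compare \cite{KS}.}

Insert \eqref{arcsine} and \eqref{impurity} into \eqref{mixture}. All
integrands are non-negative, so the integrations can be exchanged. With
$z+y=(1+y)+|p|^2$ we obtain \eqref{density}. Its first two lines are
strictly positive because $A\geq0$ and $r'>0$, and this determines the
support.
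\end{proof}

\subsection{Reflection positivity}

By \eqref{wG} we have $\int_0^\infty\varrho(t)\,dt/t=G(1)=1$. Hence
$\varrho(t)\,dt$ is a tempered measure and $0<G\leq1$. By Fubini's
theorem, $S_2=\int_0^\infty dt\,\varrho(t)\,C_t$ as tempered
distributions, where
\[
C_t(\xi)=\int\frac{dp}{(2\pi)^D}\,
\frac{e^{\mathrm i\langle p,\xi\rangle}}{t+|p|^2}
=\int\frac{d\vec p}{(2\pi)^{D-1}}\,
\frac{e^{-\omega|\xi_0|+\mathrm i\vec p\cdot\vec\xi}}{2\omega},
\qquad\omega=\sqrt{t+\vec p^{\;2}},
\]
is the free covariance. Let
$\vartheta(\xi_0,\vec\xi\,)=(-\xi_0,\vec\xi\,)$. For every Schwartz
function $\psi$ supported in $\xi_0\geq0$ it follows that
\begin{align*}
&\iint d\xi\,d\xi'\;\overline{\psi(\xi)}\,S_2(\vartheta\xi-\xi')\,\psi(\xi')
\\*
&\qquad=\int_0^\infty dt\,\varrho(t)
\int\frac{d\vec p}{(2\pi)^{D-1}\,2\omega}\,
\Big|\int d\xi\;\psi(\xi)\,
e^{-\omega\xi_0-\mathrm i\vec p\cdot\vec\xi}\Big|^2\geq0.
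\end{align*}
This is reflection positivity. From
$\theta(p_0)\delta(p_0^2-\omega^2)=\delta(p_0-\omega)/(2\omega)$ we
also get
\[
S_2(\xi)=\int dp_0\,d\vec p\;\hat W_2(p_0,\vec p\,)\,
e^{-p_0\xi_0+\mathrm i\vec p\cdot\vec\xi}\qquad\text{for }\xi_0>0,
\]
with $\hat W_2$ as in \eqref{Wightman}. For any positive tempered
measure $\varrho(t)\,dt$ supported away from $0$, \eqref{Wightman} is
the 2-point function of a field obeying the Wightman axioms, namely of
the generalised free field with that mass spectrum \cite{Gre}.

\section{Closed formulae}
\label{sec:closed}

\subsection{Range of the coupling constant}

We let $b>0$ vary again and write $f(b)=b^k+gI_k(b)$. By
\eqref{monotone} and $s^2-1=u^2-b^2$,
\[
I_1=\int_1^\infty\frac{ds}{s^2(b+u)}>0,\qquad
I_2=\int_1^\infty\frac{ds}{s^2}\,\frac{u-b}{u+b}=1-2bI_1>0.
\]
Using $\partial_b(b+u)=(b+u)/u$ once more,
\[
I_1-bI_1'=\int_1^\infty\frac{ds}{s^2u}
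=\Big[\frac{-1}{s(s+u)}\Big]_{s=1}^{\infty}=\frac1{1+b}.
\]
Thus $(I_1/b)'=-\frac1{b^2(1+b)}$, and $I_1/b\to0$ for $b\to\infty$.
With $L=\log(1+\frac1b)$ we conclude
\begin{align}
I_1=1-bL,\qquad I_2=1-2b+2b^2L,\qquad
I_k-\frac bk\,I_k'=\frac1{1+b}.
\label{Ik}
\end{align}

Equation \eqref{f} reads $g=\gamma(b):=(1-b^k)/I_k(b)$. Let
$\eta(b)=1+b-\gamma(b)$. Then \eqref{Ik} gives
\begin{align}
\gamma'=-\frac{k\,\eta}{b(1+b)I_k},\qquad
I_k\,\eta=\begin{cases}
b\,\big(2-(1+b)L\big)&\text{for }D=4,\\
b(1+b)(2bL-1)&\text{for }D=6.
\end{cases}
\label{eta}
\end{align}
By the first formula $\eta'=1$ wherever $\eta=0$, so $\eta$ has at most
one zero. By the second, $\eta<0$ for small $b$, whereas $\eta(1)=2$.
There is thus exactly one zero $b_c$, and it lies in $(0,1)$. The
function $\gamma$ increases on $(0,b_c]$ to its maximum $1+b_c$ and
then decreases strictly, reaching $0$ at $b=1$.

The number $n=1+1/b_c>2$ solves $\log n=2-\frac2n$ for $D=4$ and
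$2\log n=n-1$ for $D=6$. In terms of the real branches
$\mathrm W_0\geq-1\geq\mathrm W_{-1}$ of the inverse of
$x\mapsto xe^x$, this means $-\frac2n=\mathrm W_0(-2e^{-2})$ and
$-\frac n2=\mathrm W_{-1}(-\frac1{2\sqrt e})$, respectively. Since
$1+b_c=\frac n{n-1}$, we have shown:

\begin{prop}
\label{prop:range}
For real $\lambda$, equation \eqref{f} has a positive root if and only
if $|\lambda|\leq\lambda_c$, where
\begin{align}
\lambda_c^2=\frac{2}{2+\mathrm W_0(-2e^{-2})}\quad(D=4),\qquad
\lambda_c^2=\frac{8\,\mathrm W_{-1}(-\frac1{2\sqrt e})}
{1+2\,\mathrm W_{-1}(-\frac1{2\sqrt e})}\quad(D=6).
\label{lambdac}
\end{align}
The largest root is the unique solution $b\in[b_c,1]$ of
\begin{align}
\lambda^2=\frac{1-b}{1-bL}\quad(D=4),\qquad
\lambda^2=\frac{4(1-b^2)}{1-2b+2b^2L}\quad(D=6).
\end{align}
It depends continuously on $\lambda$ and equals $1$ at $\lambda=0$.
\end{prop}

Numerically, $\lambda_c\approx1.120$ for $D=4$ and
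$\lambda_c\approx2.365$ for $D=6$. With $\sigma=1/b$ these are the
branch and the range of couplings in \cite[Thms.~6.1, 6.2]{GSW}.

\subsection{The density on the mass shell}

Let $b$ be the largest root. Differentiating $b^k+\gamma I_k=1$ gives
$f'(b)=-\gamma'(b)I_k(b)$. Hence, by \eqref{mixture}, \eqref{eta} and
$1/I_k=g/(1-b^k)$,
\[
A=\frac{b^{k-1}\eta}{1+b}=\frac g{a^2}\cdot
\begin{cases}
b\,\big(2-(1+b)L\big)&\text{for }D=4,\\
b^2(2bL-1)&\text{for }D=6.
\end{cases}
\]
Put $y=-a\cos\phi$ with $0<\phi<\pi$ and $\phi\neq\frac\pi2$, so that
$dy=q\,d\phi$. Let $\tau=\tan\phi$ and
$\Delta=\arctan_{[0,\pi]}(\tau/b)-\phi$, where the arctangent takes
values in $[0,\pi]$. The substitution $v=u/s$ has
$dv=\frac{a^2ds}{s^2u}$ and $q^2+y^2v^2=\frac{a^2(s^2-y^2)}{s^2}$.
Therefore
\[
J(y):=\int_1^\infty\frac{ds}{u\,(s^2-y^2)}
=\int_b^1\frac{dv}{q^2+y^2v^2}=\frac{\tau\Delta}{q^2},\qquad
J(0)=\frac{1-b}{a^2}.
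\]
Partial fractions and $y^{-2}=(1+\tau^2)/a^2$ then give
\[
q^2\int_1^\infty\frac{ds}{s^2u\,(s^2-y^2)}
=\frac{q^2}{y^2}\big(J(y)-J(0)\big)
=\frac{(1+\tau^2)\tau\Delta-(1-b)\tau^2}{a^2}.
\]
As $r'(s)/g$ equals $s^{-2}$ for $D=4$ and $1-s^{-2}$ for $D=6$, these
two integrals evaluate \eqref{density}:

\begin{prop}
\label{prop:closed}
On the mass shell $t=1-a\cos\phi$ one has
$\varrho(t)\,dt=\frac{g}{\pi a^2}\,N_D(\phi)\,d\phi$, where
\begin{align}
\begin{split}
N_4&=b\,\big(2-(1+b)L\big)-(1-b)\tau^2+(1+\tau^2)\,\tau\Delta,\\
N_6&=b^2(2bL-1)+(1-b)\tau^2-(b^2+\tau^2)\,\tau\Delta,
\end{split}
\label{closed}
\end{align}
extended to $\phi=\frac\pi2$ by continuity.
\end{prop}

For $t>2$, \eqref{density} reads
$\varrho(t)=\frac{\lambda^2}{(t-1)^3}$ in $D=4$ and
$\varrho(t)=\frac{\lambda^2t(t-2)}{4(t-1)^3}$ in $D=6$. After
substituting $b=1/\sigma$, these densities and \eqref{closed} are those
of \cite[Thms.~6.1, 6.2]{GSW}. Together with
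sec.~\ref{sec:positivity} and Proposition~\ref{prop:range}, this
completes the proof of Theorem~\ref{thm:main}.

\section{Summary and outlook}

We derived reflection positivity of the $\Phi^3_4$ and $\Phi^3_6$
2-point functions from two signs: $r'\geq0$ for the eigenvalue density,
and $f'(b)\geq0$ at the largest root of the normalisation equation. The
closed form of $W$ and its analytic continuation were not needed.

The same two signs account for two observations in \cite{GSW}. First,
positivity was found there to end exactly where the coupling constant
ceases to be an invertible function of $c$. The reason is the identity
$A=b^kf'(b)/k$, since $A$ is the coefficient of the singular term of
\eqref{density} at the edges of the shell. Second, for $D=2$ the
density $r(s)=2\lambda^2/s$ starts with a jump at $s=1$ and then
decreases. In the formula $r'(s)/s$ for the scattering part, the jump
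corresponds to the atom at $t=2$ and the decrease to the negative
density on $t>2$, both computed in \cite[sec.~6.4]{GSW}.

Our argument concerns the 2-point function only. It makes no statement
about reflection positivity of the higher Schwinger functions.

\end{document}
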